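\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Global minimizers of the Allen-Cahn equation\\ from explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

This paper concerns entire solutions of the Allen-Cahn equation
\begin{equation}
-\Delta u=u-u^{3}\quad\text{in }\R^{n},\qquad |u|<1. \label{AC}
\end{equation}
The basic example is $H(x_1)$, where $H(t)=\tanh(t/\sqrt2)$. A solution is a
\emph{global minimizer} if $J(u)\le J(u+\phi)$ for all bounded domains $\Omega$
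and all $\phi\in C_0^\infty(\Omega)$, where
\[
J(u)=\int_{\Omega}\Big[\frac12|\nabla u|^{2}+\frac14(1-u^{2})^{2}\Big].
\]
In his work on De Giorgi's conjecture, Savin \cite{S} showed that global
minimizers are one dimensional when $n\le7$. The monotone solutions of del Pino,
Kowalczyk and Wei \cite{DKW} show that this fails when $n\ge9$.

The threshold is expected from minimal surface theory. For $i,j\ge2$, the Lawson
cone
\[
C_{i,j}=\{(x,y)\in\R^{i}\times\R^{j}:\ (j-1)|x|^{2}=(i-1)|y|^{2}\}
\]
minimizes area exactly when $i+j\ge9$, or $i+j=8$ and $|i-j|\le2$
\cite{BDG,Lawson,Simoes}. Liu, Wang and Wei \cite{LWW} attached global
minimizers to each of these cones, which in particular settled the case $n=8$.
We give a short and elementary proof of their theorem.

\begin{theorem}\label{Main}
Let $i,j\ge2$, and assume that (1) $i+j\ge9$, or (2) $i+j=8$ and $|i-j|\le2$.
Then \eqref{AC} has distinct global minimizers $u_a$, $a\in\R$, in $\R^{i+j}$,
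which are $O(i)\times O(j)$ invariant and not one dimensional. Outside a ball,
the zero set of $u_a$ is a normal graph over $C_{i,j}$ whose height tends to zero
at infinity.
\end{theorem}

The proof also gives the expansion of the zero set found in \cite{LWW}; see
Proposition \ref{asym}. In the June 2016 version of \cite{LWW}, case (2) is
printed with $|i-j|\le4$. This adds only the cone $C_{2,6}$ (and $C_{6,2}$), which
is noted there not to be area minimizing. For this cone the assertion is false, as
Proposition \ref{no} shows. Theorem \ref{Main} therefore covers every case in
which the printed statement is true.

The proof in \cite{LWW} starts from the Hardt-Simon foliation \cite{HS} and from
the exact solutions that Pacard and Wei \cite{PW} built near its leaves by
infinite dimensional Lyapunov-Schmidt reduction. These solutions are shown to be
ordered, and then serve as barriers for minimizers on bounded domains. A second
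reduction argument is needed to recover the parameter $a$ in the limit. We know
of no earlier proof that avoids this route. Lu, Wang, Wei and Wu \cite{Lu} follow
it for an anisotropic equation, and the proof by Lee and Sarnataro \cite{LS} that
the saddle-shaped solution is a global minimizer takes the theorem of \cite{LWW}
as an input.

We keep the minimizing and sliding argument of \cite{LWW}, but write the barriers
down directly. They have the form
\[
U\big(d_\lambda^{\pm}(X),|X|\big)\pm\text{(a small positive function)},
\]
where $d^\pm_\lambda$ is the signed distance to a dilate of an explicit strictly
mean convex hypersurface. The point is that a single profile $U$, computed for the
cone itself, works for both signs and all large $\lambda$. The error made in
moving it from the cone to the hypersurface is absorbed by the mean curvature.
Since $U$ is monotone in its first variable, the barriers are ordered about
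$U(d,|X|)$ for free, $d$ being the signed distance to the cone. They are also
close enough at infinity to determine $a$. Apart from calculus, the proof of
Theorem \ref{Main} uses only the direct method, standard elliptic regularity and
the maximum principle. It does not use the minimality of the cone, and the only
linear equation to be solved is an ODE, by quadrature.

Several ingredients are borrowed. Our hypersurfaces are level sets of functions
used to sub-calibrate Lawson cones, a method developed in \cite{Da,DP,DM}. The
exponents $3/4$ and $3/2$ and the two quadratic polynomials in Lemma \ref{geom}
appear in the work of Z.~Liu \cite{Liu}. Barriers made from a signed distance, a
corrected one dimensional profile and a small vertical shift are classical for
the parabolic equation \cite{Ch,ESS,BP}. The curvature correction, the shift of
order $|X|^{-1}$ and the cancellation by parity in Lemma \ref{profile} have
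counterparts in \cite{DKW,LWW}.

\section{Barriers and their asymptotic behavior}

Let $i,j$ be as in Theorem \ref{Main}. Put $n=i+j$, $p=i-1$, $q=j-1$, and for
$X=(x,y)$ write
\[
r=|x|,\qquad s=|y|,\qquad l=|X|,\qquad d=\frac{\sqrt p\,s-\sqrt q\,r}{\sqrt{n-2}}.
\]
Then $d$ is the signed distance to $C_{i,j}$. At distance one from the origin,
the principal curvatures $k_m$ of the cone are $-\sqrt{q/p}$ ($p$ times),
$\sqrt{p/q}$ ($q$ times) and $0$. Thus $\sum k_m=0$ and $\sum k_m^2=n-2$. Near the
cone, $\Delta d=l^{-1}M(d/l)$, where
\begin{equation}
M(\tau)=\sum_m\frac{k_m}{\sqrt{1-\tau^{2}}+\tau k_m}
=-(n-2)\tau+\Big(\sum_m k_m^3\Big)\tau^2+O(\tau^3). \label{M}
\end{equation}
Let $\alpha<\beta$ be the roots of
\[
P(\gamma)=\gamma^{2}-(n-3)\gamma+n-2 .
\]
If $n=8$, then $(\alpha,\beta)=(2,3)$. If $n\ge9$, then $P(1)>0$, $P(2)<0$ and
$P(4)<0$, so $1<\alpha<2$ and $\beta>4$. We set
\[
b=\tfrac34\ \text{ if }n=8,\qquad b=\tfrac32\ \text{ if }n\ge9,\qquad \mu=1+2b .
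\]
In both cases $\alpha<\mu<\beta$.

\subsection{Mean convex hypersurfaces with $O(i)\times O(j)$ symmetry}

Consider the hypersurfaces
\[
\Gamma^{+}=\Big\{\Big(r^{2}-\frac pq s^{2}\Big)r^{2b}=1\Big\},\qquad
\Gamma^{-}=\Big\{\Big(s^{2}-\frac qp r^{2}\Big)s^{2b}=1\Big\}.
\]
They are smooth, lie in $\{\pm d<0\}$, and avoid the open unit ball. For
$\lambda>0$ let $d_\lambda^\pm$ be the signed distance to $\lambda\Gamma^\pm$,
with the sign chosen so that $\pm d_\lambda^\pm(0)>0$.

\begin{lemma}\label{geom}
We have $d_\lambda^-\le d\le d_\lambda^+$, and $d_\lambda^\pm=d+O(l^{-\mu})$ as
$l\to\infty$ for fixed $\lambda$. There are constants $c_0,c_1,C>0$, independent
of $\lambda$, such that in $T_\lambda^\pm=\{|d_\lambda^\pm|<c_0l\}$ we have
$l\ge\lambda/2$, the function $t=d_\lambda^\pm$ is smooth, and
\begin{equation}
\pm\big(\Delta t-l^{-1}M(t/l)\big)\le-c_1\lambda^{1+\mu}l^{-2-\mu},\qquad
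|X\cdot\nabla t-t|\le C\lambda^{1+\mu}l^{-\mu}. \label{dist}
\end{equation}
\end{lemma}

\begin{proof}
By scaling and by exchanging the two factors, it is enough to treat $t=d_1^+$.
The hypersurface $\Gamma^+$ is a graph $r=\sigma(s)$. At a point $Y\in\Gamma^+$ put
\[
z=\sqrt{p/q}\,\frac sr\in[0,1),\qquad \theta=1-z^2=r^{-1-\mu},\qquad D=1+b\theta .
\]
Note that $r$ is comparable to $|Y|$. Implicit differentiation gives
\[
\sigma'=\sqrt{\frac pq}\,\frac zD,\qquad
\frac{dz}{ds}=\sqrt{\frac pq}\,\frac{(1+b)\theta}{rD},\qquad
\sigma''=\frac pq\,\frac{(1+b)(1+2b-b\theta)\theta}{rD^{3}} .
\]
The normal $\nu=\nabla t$ has $(r,s)$ components $(-1,\sigma')/W$, where
\[
W^2=1+\sigma'^2=\frac{E}{qD^2},\qquad E=qD^2+pz^2 .
\]
The principal curvatures $\kappa_m$ are $-1/(rW)$ ($p$ times), $\sigma'/(sW)$
($q$ times) and $\sigma''/W^3$. Adding them,
\[
\sum_m\kappa_m=-\frac{p\,\theta}{rWDE}\,G,\qquad G=bE-(1+b)(1+2b-b\theta).
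\]
Recall that $D\ge1>z$. If $n=8$, then $q\ge2$ and $p+q=6$, so $E\ge2D^2+4z^2$. If
$n\ge9$, then $E\ge D^2+6z^2$. In these two cases we obtain, respectively,
\[
G\ge\frac{4+18\theta+27\theta^2}{32},\qquad G\ge\frac{4-6\theta+27\theta^2}{8}.
\]
Hence $G\ge1/8$. The same formulas give $rW=\sqrt{p/q}\,|Y|(1+O(\theta))$ and
$Y\cdot\nu=-(1+b)r\theta/(DW)$. Altogether, for some $c>0$,
\begin{equation}
\sum_m\kappa_m\le-c|Y|^{-2-\mu},\quad
\kappa_m=\frac{k_m}{|Y|}+O(|Y|^{-2-\mu}),\quad
Y\cdot\nu=O(|Y|^{-\mu}). \label{curv}
\end{equation}

The inequality $d\le t$ follows from $\{d>0\}\subset\{t>0\}$. Outside a ball,
$\Gamma^+$ is a graph over the cone of height $O(r\theta)=O(|Y|^{-\mu})$. For
large $l$, the points of $\Gamma^+$ and of the cone nearest to $X$ have norms
comparable to $l$. Hence $t=d+O(l^{-\mu})$.

The hypersurface $\Gamma^+$ is properly embedded, and $\lambda\Gamma^+$ converges
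smoothly to the cone away from the origin as $\lambda\to0$. So for small $c_0$,
the function $t$ is smooth in $T_1^+$, and each $X\in T^+_1$ can be written as
$X=Y+t\nu$, with $Y$ its nearest point on $\Gamma^+$ and $l/2\le|Y|\le2l$. In
particular $l\ge1/2$. Since $X\cdot\nabla t-t=Y\cdot\nu$, the second estimate in
\eqref{dist} follows from \eqref{curv}.

For the first, put $\bar\kappa_m=k_m/\sqrt{l^2-t^2}$. As
$l^2-t^2=|Y|^2+2t\,Y\cdot\nu$, \eqref{curv} gives
$\kappa_m-\bar\kappa_m=O(l^{-2-\mu})$. Using $\sum\bar\kappa_m=0$, we find
\begin{align*}
\Delta t-l^{-1}M(t/l)
&=\sum_m\frac{\kappa_m}{1+t\kappa_m}-\sum_m\frac{\bar\kappa_m}{1+t\bar\kappa_m}\\
&=\sum_m\kappa_m-t\sum_m\Big(\frac{\kappa_m^2}{1+t\kappa_m}
-\frac{\bar\kappa_m^2}{1+t\bar\kappa_m}\Big)
=\sum_m\kappa_m+O(|t|\,l^{-3-\mu}).
\end{align*}
After decreasing $c_0$, the last term is absorbed by $\sum\kappa_m$.
\end{proof}

\subsection{Asymptotic analysis of the profile}

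Near the cone, the Laplacian acts on functions of $t=d$ and $l$ as the operator
\[
\D=\partial_t^2+\frac{2t}{l}\partial_t\partial_l+\partial_l^2
+\frac{n-1}{l}\partial_l+\frac1lM\Big(\frac tl\Big)\partial_t .
\]
We now regard $t$ and $l$ as independent variables. Write
\[
\langle f\rangle=\frac{\int_\R fH'^2\,dt}{\int_\R H'^2\,dt},\qquad
c_{i,j}=\frac12\langle t^2\rangle\sum_mk_m^3 .
\]

\begin{lemma}\label{profile}
For each $a\in\R$ there are $l_0>1$ and a smooth function $U(t,l)$ on
$\R\times[l_0,\infty)$ such that $U_t\ge0$, and $U=\sgn t$ for $|t|\ge2\log^2l$.
As $l\to\infty$, uniformly in $t$,
\begin{gather}
U=H(t)+o(1),\qquad U_t=H'(t)+o(1),\qquad U_{tl}=o(l^{-1}), \label{U1}\\
\D U+U-U^3=o(l^{-2-\mu})\qquad\text{for }|t|<c_0l. \label{U2}
\end{gather}
Moreover, if $l\to\infty$ and $U(t,l)=O(l^{-\mu})$, then
\begin{equation}
t=c_{i,j}l^{-1}+al^{-\alpha}+o(l^{-\alpha}). \label{U3}
\end{equation}
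\end{lemma}

\begin{proof}
Since $H-H^3=-H''=\sqrt2HH'$, for any function $w(t,l)$ we have
$\D H(w)+H(w)-H(w)^3=H'(w)N(w)$, where
\[
N(w)=\D w+\sqrt2H(w)\big(1-Q(w)\big),\qquad
Q(w)=w_t^2+\frac{2t}{l}w_tw_l+w_l^2 .
\]
Let $\mathcal P$ be the space of smooth functions of $t$ which, together with each
derivative, grow at most polynomially. Put
\[
L\varphi=\varphi''-2\sqrt2H\varphi'=H'^{-2}(H'^2\varphi')' .
\]
If $f\in\mathcal P$ and $\langle f\rangle=0$, then $L\varphi=f$ is solved by
\[
\varphi(0)=0,\qquad
\varphi'(t)=H'(t)^{-2}\int_{-\infty}^tfH'^2=-H'(t)^{-2}\int_t^{\infty}fH'^2 .
\]
This solution lies in $\mathcal P$, because $H'$ is comparable to
$e^{-\sqrt2|t|}$. It is odd if $f$ is odd, and even if $f$ is even. Let $\eta$ be
the odd solution of $L\eta=(n-2)t$ obtained in this way.

Let $\Lambda=\{m+m'\alpha:\ m,m'=0,1,2,\dots\}$. We look for $w$ in the form
\begin{equation}
w=t+\eta(t)l^{-2}+\sum_{\gamma\in\Lambda,\ 1\le\gamma\le\mu}
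\big(h_\gamma l^{-\gamma}+\varphi_\gamma(t)l^{-\gamma-2}\big),\qquad
h_\gamma\in\R,\ \varphi_\gamma\in\mathcal P. \label{w}
\end{equation}
For any such $w$, Taylor expansion of $H$ and $M$ turns $N(w)$ into a series
$\sum_{\gamma\in\Lambda}f_\gamma(t)l^{-\gamma-2}$ with $f_\gamma\in\mathcal P$.
We write $\cO(l^{-\gamma})$ for a series that contains no power of $l$ above
$l^{-\gamma}$. By \eqref{M}, $f_0=L\eta-(n-2)t=0$. We shall arrange that
$f_\gamma=0$ for all $\gamma\le\mu$.

Let us add $\psi=hl^{-\gamma}+\varphi(t)l^{-\gamma-2}$, with $\gamma\ge1$, to a
function $w$ of the form \eqref{w}. Then
\begin{align*}
\D\psi&=\big(\varphi''+h\gamma(\gamma+2-n)\big)l^{-\gamma-2}+\cO(l^{-\gamma-3}),\\
Q(w+\psi)-Q(w)&=(2\varphi'-2h\gamma t)\,l^{-\gamma-2}+\cO(l^{-\gamma-3}),\\
H(w+\psi)-H(w)&=hH'(t)\,l^{-\gamma}+\cO(l^{-\gamma-1}),\\
1-Q(w)&=-2\eta'\,l^{-2}+\cO(l^{-3}).
\end{align*}
Therefore
\begin{gather}
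N(w+\psi)-N(w)=(L\varphi+h\omega_\gamma)\,l^{-\gamma-2}+\cO(l^{-\gamma-3}),
\label{step}\\
\omega_\gamma=\gamma(\gamma+2-n)+2\sqrt2\,\gamma\,tH-2\sqrt2\,H'\eta' .\nonumber
\end{gather}
Two integrations by parts give
\[
2\sqrt2\int tHH'^2=-\int t(H'^2)'=\int H'^2,\qquad
\int H'(H'^2\eta')=-(n-2)\int tHH'^2 .
\]
Hence
\[
\langle\omega_\gamma\rangle=\gamma(\gamma+2-n)+\gamma+(n-2)=P(\gamma).
\]

Start from $w=t+\eta l^{-2}$, and go through the finitely many
$\gamma\in\Lambda\cap[1,\mu]$ in increasing order. At each stage choose $h_\gamma$
with
\begin{equation}
\langle f_\gamma\rangle+h_\gamma P(\gamma)=0, \label{solv}
\end{equation}
and solve $L\varphi_\gamma=-f_\gamma-h_\gamma\omega_\gamma$. By \eqref{step}, this
removes $f_\gamma$ and leaves the earlier coefficients equal to zero. As
$\mu<\beta$, \eqref{solv} determines $h_\gamma$ unless $\gamma=\alpha$. At the
first stage $f_1=t^2\sum k_m^3$ and $P(1)=2$, so $h_1=-c_{i,j}$ and $\varphi_1$ is
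even.

The second stage is $\gamma=\alpha$, and here $\langle f_\alpha\rangle=0$. Indeed,
if $n\ge9$, then $\alpha$ is not an integer, while only integer powers of $l$ have
appeared so far. Thus $f_\alpha=0$. If $n=8$, the current function
$w=t+h_1l^{-1}+\eta l^{-2}+\varphi_1l^{-3}$ changes sign under
$(t,l)\mapsto(-t,-l)$. So does $N(w)$, and hence its coefficient $f_2$ of $l^{-4}$
is odd. In both cases $h_\alpha$ is free, and we take $h_\alpha=-a$.

In the region $|t|\le2\log^2l$, every element of $\mathcal P$ is bounded by a
power of $\log l$. By Taylor's theorem, the final function $w$ satisfies there
\[
N(w)=o(l^{-2-\mu}),\qquad w=t+o(1),\qquad w_t=1+o(1),\qquad
|w_l|+|w_{tl}|=o(l^{-1}).
\]
Take a smooth even function $\chi_0$, nonincreasing on $[0,\infty)$, equal to $1$
on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
U=\chi H(w)+(1-\chi)\sgn t,\qquad \chi=\chi_0(t/\log^2l).
\]
For large $l$, both terms of $U_t=\chi H'(w)w_t+\chi_t(H(w)-\sgn t)$ are
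nonnegative. Where $\log^2l\le|t|\le2\log^2l$, the function $H(w)-\sgn t$ and its
derivatives decay faster than any power of $l$. This proves \eqref{U1} and
\eqref{U2}. Finally, if $U(t,l)=O(l^{-\mu})$, then $t=o(1)$ by \eqref{U1}, and so
$w(t,l)=O(l^{-\mu})$. Since $\eta(0)=0$ and $\mu>\alpha$, \eqref{w} gives
\eqref{U3}.
\end{proof}

\subsection{Supersolutions and subsolutions}

Fix $a\in\R$ and its profile $U$. Increasing $l_0$, we may assume that
$2\log^2l<c_0l$ for $l\ge l_0$. For $\lambda>2l_0$ define
\[
V_\lambda^\pm=U(d_\lambda^\pm,l)\pm\varepsilon\delta_\lambda,\qquad
\delta_\lambda=\frac{\lambda^{1+\mu}}{(\lambda^2+l^2)^{1+\mu/2}},\qquad
\varepsilon=\frac{c_1}{3\sqrt2}.
\]
The term $U(d_\lambda^\pm,l)$ equals $\pm1$ for $l_0\le l<\lambda/2$, and we give
it the same value for $l<l_0$. Near each point outside $T_\lambda^\pm$ it is
identically $1$ or $-1$. Thus $V_\lambda^\pm$ is smooth on $\R^n$, and it is
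continuous in $(\lambda,X)$. Since $U_t\ge0$ and $d_\lambda^-\le d\le d_\lambda^+$,
\begin{equation}
V_\lambda^-<U(d,l)<V_\lambda^+\qquad\text{for }l\ge l_0 . \label{order}
\end{equation}

\begin{lemma}\label{barrier}
There is $\lambda_0>2l_0$ such that for all $\lambda\ge\lambda_0$,
\[
\pm\big(\Delta V_\lambda^\pm+V_\lambda^\pm-(V_\lambda^\pm)^3\big)<0
\qquad\text{in }\R^n.
\]
\end{lemma}

\begin{proof}
We treat $V=V_\lambda^+$. The other case differs only in signs. Write
$t=d_\lambda^+$, $v=U(t,l)$ and $\delta=\delta_\lambda$. Below, $o(1)$ tends to
zero as $\lambda\to\infty$, uniformly in $X$. We have $\delta\le\lambda^{-1}$ and
$|\Delta\delta|\le C\lambda^{-2}\delta$, so
\begin{equation}
\Delta V+V-V^3=\Delta v+v-v^3+\varepsilon\delta\big(1-3v^2+o(1)\big). \label{V}
\end{equation}
Outside $T_\lambda^+$ the right hand side is $\varepsilon\delta(-2+o(1))<0$.

In $T_\lambda^+$ we have $l\ge\lambda/2$, and hence
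$\delta\le\lambda^{1+\mu}l^{-2-\mu}\le C\delta$. As $|\nabla t|=1$, the chain rule
gives
\[
\Delta v+v-v^3=(\D U+U-U^3)+\big(\Delta t-l^{-1}M(t/l)\big)U_t
+\frac2l(X\cdot\nabla t-t)U_{tl}.
\]
By \eqref{dist}, \eqref{U1} and \eqref{U2}, the first and third terms are
$o(1)\delta$, and the second is at most $\delta(-c_1H'(t)+o(1))$. Also
\[
1-3v^2=1-3H(t)^2+o(1)=3\sqrt2H'(t)-2+o(1).
\]
By the choice of $\varepsilon$, the multiples of $H'$ cancel in \eqref{V}. What
remains is $\Delta V+V-V^3\le\delta(-2\varepsilon+o(1))<0$.
\end{proof}

\section{Solutions on balls and global minimizers}

The following statement contains Theorem \ref{Main}.

\begin{proposition}\label{asym}
For each $a\in\R$ there is an $O(i)\times O(j)$ invariant global minimizer $u_a$
of \eqref{AC} such that $u_a-H(d)\to0$ uniformly at infinity. Outside a ball, its
zero set is a smooth normal graph over $C_{i,j}$, on which
\begin{equation}
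d=c_{i,j}l^{-1}+al^{-\alpha}+o(l^{-\alpha})\qquad\text{as }l\to\infty. \label{Asy}
\end{equation}
\end{proposition}

\begin{proof}
For $R>l_0$, let $u_R$ minimize $J$ among all functions in $H^1(B_R)$ that equal
$U(d,R)$ on $\partial B_R$. By truncation $|u_R|\le1$. The function $u_R$ is
continuous on $\overline{B_R}$ and solves $-\Delta u=u-u^3$ in $B_R$.

Let $e\in O(i)\times O(j)$. Then $\tilde u=u_R\circ e$ is a minimizer with the same
boundary values. So is $\max\{u_R,\tilde u\}$, because
\[
J(\max\{u_R,\tilde u\})+J(\min\{u_R,\tilde u\})=J(u_R)+J(\tilde u).
\]
By the strong maximum principle, $\max\{u_R,\tilde u\}-u_R$ is either identically
zero or positive in $B_R$. Hence $u_R$ and $\tilde u$ are ordered. They have the
same integral, so they coincide, and $u_R$ is invariant.

We claim that
\begin{equation}
V_{\lambda_0}^-<u_R<V_{\lambda_0}^+\qquad\text{in }\overline{B_R}. \label{trap}
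\end{equation}
For $\lambda>2R$ we have $V_\lambda^+>1\ge u_R$ in $\overline{B_R}$. If the upper
bound failed, then on decreasing $\lambda$ we would reach some
$\lambda\ge\lambda_0$ for which $V_\lambda^+-u_R$ has minimum zero. By
\eqref{order}, the minimum is attained at an interior point. At that point
$V_\lambda^+=u_R$ and $\Delta V_\lambda^+\ge\Delta u_R$, which contradicts Lemma
\ref{barrier}. The lower bound is proved in the same way.

By interior estimates, $u_R$ converges in $C^2_{loc}$, along a sequence
$R\to\infty$, to an invariant entire solution $u_a$. For fixed
$\phi\in C_0^\infty$, the inequality $J(u_R)\le J(u_R+\phi)$ on a ball containing
the support of $\phi$ passes to the limit. Thus $u_a$ is a global minimizer. Since
$U_t$ is bounded for large $l$ and $d^\pm_{\lambda_0}=d+O(l^{-\mu})$,
\eqref{trap} yields
\[
u_a=U(d,l)+O(l^{-\mu}).
\]
Now \eqref{U1} gives $u_a-H(d)\to0$, and \eqref{U3} gives \eqref{Asy} at the zeros
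of $u_a$. In particular $u_a$ is not constant, so $|u_a|<1$ by the strong maximum
principle.

Finally, $\Delta(u_a-H(d))\to0$ at infinity in $\{|d|\le2\}$. By the interior
gradient estimate, $\nabla(u_a-H(d))\to0$ in $\{|d|\le1\}$. Hence, far from the
origin, $u_a$ is strictly increasing and changes sign on each normal segment
$\{|d|\le1\}$ to the cone. Its zero set there is a smooth normal graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By \eqref{Asy}, different values of $a$ give different solutions. The zero set of
$u_a$ is nonempty and stays within bounded distance of $C_{i,j}$, so it contains
no hyperplane. Therefore $u_a$ is not one dimensional.
\end{proof}

It remains to explain why the cone $C_{2,6}$ must be left out.

\begin{proposition}\label{no}
No global minimizer in $\R^8$ has a nonempty zero set on which
$\operatorname{dist}(X,C_{2,6})=o(|X|)$ as $|X|\to\infty$.
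\end{proposition}

\begin{proof}
Suppose that $u$ is such a minimizer. By Modica's theorem \cite{Mo}, along a
sequence $R\to\infty$ the functions $u(R\,\cdot)$ converge in $L^1_{loc}$ to
$\mathbf 1_F-\mathbf 1_{\R^8\setminus F}$, where $F$ locally minimizes perimeter.
The density estimates of Caffarelli and C\'ordoba \cite{CC} state that
$\{u>0\}$ and $\{u<0\}$ each fill a fixed positive fraction of every large ball
centered at a zero of $u$, and the same holds for $\{u>1/2\}$ and $\{u<-1/2\}$.
Hence neither $F$ nor its complement is a null set. On a compact connected set
disjoint from $C_{2,6}$, the function $u(R\,\cdot)$ has constant sign for large
$R$. So $F$ is, up to a null set, one of the two components of
$\R^8\setminus C_{2,6}$. This makes $C_{2,6}$ area minimizing, contrary to the
result of Sim\~oes \cite{Simoes}.
\end{proof}

\end{document}
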